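# A short proof of the limit theorem for the Ising model with Curie–Weiss perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camia, Jiang and Newman described, in terms of Lee–Yang zeros, all subsequential limits of the magnetization of the Ising model with a critical Curie–Weiss perturbation. We give a short proof of their theorem. Up to a vanishing Gaussian noise, the law of the magnetization is a continuous injective function of the rescaled zeros, and these range over a compact set. No classification or closure theorem for Lee–Yang measures is needed. The argument also gives the converse, and it applies to every asymptotically Gaussian sequence of bounded Lee–Yang variables.

## 1. Introduction

Call a real random variable $Y$ a *Lee–Yang variable* if it is bounded, symmetric and not almost surely zero, and $\mathbb E e^{zY}$ has only pure imaginary zeros.

For a sequence $Y_n$ of such variables, list the zeros with multiplicity as $\pm i\alpha_{j,n}$, where $0<\alpha_{1,n}\le\alpha_{2,n}\le\cdots$. Put
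$$\lambda_n=\mathbb E Y_n^2,\qquad u_4(Y_n)=\mathbb E Y_n^4-3\lambda_n^2,\qquad s_n=\big[-u_4(Y_n)/4!\big]^{1/4}.$$
Lemma 5 shows that $u_4(Y_n)<0$. Define $X_n$ and its normalization by
$$\mathbb P(X_n\in dx)\propto e^{x^2/(2\lambda_n)}\,\mathbb P(Y_n\in dx),\qquad \hat X_n=X_n/\sqrt{\mathbb E X_n^2}.$$

The main example is the total magnetization $Y_n=\sum_{x\in\Lambda_n}\sigma_x$ of the nearest-neighbour Ising model on $\Lambda_n=[-n,n]^d\cap\mathbb Z^d$, with free boundary conditions, zero field and inverse temperature $\beta$. It is a Lee–Yang variable by [LY].

**Theorem 1** ([CJN1, Theorem 1]). *Let $Y_n$ be the Ising magnetization, with either $d\ge1$ and $0\le\beta<\beta_c(d)$, or $d\ge4$ and $\beta=\beta_c(d)$. Suppose that $\hat X_{n_k}\Rightarrow X$ along a subsequence. Then the limits*
$$a_j=\lim_{k\to\infty}\alpha_{j,n_k}\,s_{n_k}\in(0,\infty]$$
*exist, and $\kappa_1=1-\frac12\sum_j a_j^{-4}$ lies in $[0,1]$. For a suitable $K\in(0,\infty)$,*
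$$f_W(x)=Ke^{-\kappa_1x^4}\prod_{j\ge1}\Big(1+\frac{x^2}{a_j^2}\Big)e^{-x^2/a_j^2}\tag{1}$$
*is the density of a random variable $W$ with $\rho=\sqrt{\mathbb E W^2}\in(0,\infty)$. The limit $X$ has density $\rho f_W(\rho x)$, an entire function with only pure imaginary zeros.*

A factor with $a_j=\infty$ equals $1$, so the product may be empty, finite or infinite.

### Previous work

For $\beta=0$ the limit density is proportional to $e^{-cx^4}$ [SG, EN]. The same holds for small $\beta$ [CJN1] and in fact for all $\beta<\beta_c$ [JN]. Both extensions are deduced from Theorem 1.

The only proof of the full theorem that I know is the original one. After a Gaussian transform, it uses the GHS inequality to control second moments. It then applies the Lee–Yang theorem to a second family of perturbed models, passes to the limit with a closure theorem of Newman and Wu [NW], and invokes Newman's classification [N2] of the measures whose Gaussian dampings all have the Lee–Yang property. Finally it excludes the atomic case of that classification and identifies the parameters along nested subsequences, using the theorems of Vitali and Hurwitz.

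### What is new

All the steps just listed after the Gaussian transform are replaced by one elementary lemma, Lemma 4. The resulting proof gives a more general statement, which includes a converse.

**Theorem 2.** *Let $Y_n$ be any Lee–Yang variables such that*
$$u_4(Y_n)/\lambda_n^2\to0.\tag{2}$$
*Then $\hat X_n$ converges in law if and only if every limit $a_j=\lim_n\alpha_{j,n}s_n$ exists in $(0,\infty]$. In that case the limit law is as described in Theorem 1.*

**Proposition 3.** *The Ising magnetization satisfies (2) in both cases of Theorem 1.*

Theorem 1 follows by applying Theorem 2 to $(Y_{n_k})$.

Proposition 3 expresses the Gaussianity of the *unperturbed* model, which is also the starting point of [CJN1]. Section 2 proves Theorem 2, and Section 3 proves Proposition 3 for $\beta<\beta_c$. These two sections replace the whole argument written in [CJN1], where Gaussianity at $\beta_c$ is quoted from [A, F, ADC].

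The four-dimensional estimate of [ADC], however, is stated in infinite volume and not in a free box. Section 4 supplies the passage to the free box, a step that [CJN1] does not spell out. No result of [CJN1] is used below.

**Credit for ideas.** The Gaussian transform is classical [EN]; see [MN] for a general formulation. Its combination with the product formula of [N1], reproved in Lemma 5, is from [CJN1], as is the use of the quartic coefficient to fix the scale. The compact parameter space is modelled on the Olshanski–Vershik parametrization of Laguerre–Pólya functions [OV, As].

## 2. Proof of Theorem 2

Let
$$\mathcal T=\Big\{t=(t_1,t_2,\dots):\ t_1\ge t_2\ge\dots\ge0,\ \ \sum_jt_j^2\le2\Big\},$$
with the topology of coordinatewise convergence. This is a closed subset of $[0,\sqrt2]^{\mathbb N}$, so it is compact and metrizable. Every $t\in\mathcal T$ satisfies $t_j^2\le2/j$. Define
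$$\Phi_t(z)=e^{-z^4}\prod_{j\ge1}g(t_jz^2),\qquad g(w)=(1+w)e^{-w+w^2/2}.$$

Since $g(w)=1+O(w^3)$, for $t\in\mathcal T$ and $|z|\le r$ we have
$$|g(t_jz^2)-1|\le C_r\,j^{-3/2}|z|^6 .$$
The product therefore converges absolutely and uniformly on $\mathcal T\times\{|z|\le r\}$. Consequently $\Phi_t(z)$ is continuous in $t$, entire in $z$, and positive for real $z$. Its zeros, with multiplicity, are the points $\pm it_j^{-1/2}$ with $t_j>0$, and
$$\Phi_t(z)=1-z^4+O(z^6)\qquad(z\to0).\tag{3}$$
Collecting the factors $e^{t_j^2z^4/2}$ gives
$$\Phi_t(z)=\exp\Big[-\Big(1-\tfrac12\sum_jt_j^2\Big)z^4\Big]\prod_{j\ge1}(1+t_jz^2)e^{-t_jz^2}.\tag{4}$$

**Lemma 4.** *For $t\in\mathcal T$, let $W_t$ have density proportional to $\Phi_t$ on $\mathbb R$. Let $\rho(t)=\sqrt{\mathbb E W_t^2}$, and let $\mu_t$ be the law of $W_t/\rho(t)$. These are well defined, $\rho:\mathcal T\to(0,\infty)$ is continuous, and $t\mapsto\mu_t$ is weakly continuous and injective.*

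*Proof.* For $y\ge0$,
$$\log g(y)=\int_0^y\frac{w^2}{1+w}\,dw\le\frac{y}{1+y}\cdot\frac{y^2}{2}.$$
Take $y=t_jx^2\le2x^2$ and sum over $j$, using $\sum_j t_j^2\le2$. For all $t\in\mathcal T$ and $x\in\mathbb R$ this gives
$$\Phi_t(x)\le\exp\Big(-x^4+\frac{2x^2}{1+2x^2}\,x^4\Big)=\exp\Big(-\frac{x^4}{1+2x^2}\Big).$$
The right side has Gaussian tails and does not depend on $t$. Dominated convergence now gives every assertion except injectivity.

The law $\mu_t$ determines its continuous density $f$. By (3),
$$f(x)/f(0)=\Phi_t(\rho(t)x)=1-\rho(t)^4x^4+O(x^6).$$
So $\mu_t$ determines $\rho(t)$, and hence the entire function $\Phi_t$. The zeros of $\Phi_t$ determine $t$. ∎

**Lemma 5.** *We have $u_4(Y_n)<0$, and $t^{(n)}=\big((\alpha_{j,n}s_n)^{-2}\big)_{j\ge1}$ belongs to $\mathcal T$. If $N$ is standard normal and independent of $X_n$, then*
$$\frac{s_n}{\lambda_n}\big(X_n+\sqrt{\lambda_n}\,N\big)\overset{d}{=}W_{t^{(n)}} .$$

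*Proof.* Drop the index $n$. The entire function $M(z)=\mathbb E e^{zY}$ is even, satisfies $|M(z)|\le e^{C|z|}$, and is not a polynomial. As a function of $z^2$ it has order at most $1/2$, so Hadamard's theorem gives
$$M(z)=\prod_{j\ge1}(1+z^2/\alpha_j^2).$$
Comparing with $\log M(z)=\lambda z^2/2+u_4z^4/4!+O(z^6)$, we get
$$\sum_j\alpha_j^{-2}=\frac\lambda2,\qquad \sum_j\alpha_j^{-4}=-\frac{2u_4}{4!}=2s^4 .$$
Thus $u_4<0$, $\sum_j t_j^2=2$ and $\sum_j t_j=\lambda/(2s^2)$. So $t\in\mathcal T$, and (4) becomes
$$\Phi_t(x)=e^{-\lambda x^2/(2s^2)}M(x/s).$$
The density of $X+\sqrt\lambda\,N$ at $w$ is proportional to
$$\mathbb E\Big[e^{Y^2/(2\lambda)}e^{-(w-Y)^2/(2\lambda)}\Big]=e^{-w^2/(2\lambda)}M(w/\lambda)=\Phi_t(sw/\lambda).\qquad∎$$

*Proof of Theorem 2.* Divide the identity of Lemma 5 by $\rho(t^{(n)})$. Since the second moments of the two summands then add up to $1$,
$$\sqrt{1-\delta_n^2}\,\hat X_n+\delta_nN\ \text{ has law }\mu_{t^{(n)}},\qquad\text{where }\ \delta_n=\frac{s_n}{\sqrt{\lambda_n}\,\rho(t^{(n)})}.\tag{5}$$
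The continuous positive function $\rho$ is bounded below on the compact set $\mathcal T$, so (2) gives $\delta_n\to0$. The variable in (5) therefore differs from $\hat X_n$ by $o(1)$ in $L^2$. Hence $\hat X_n$ converges in law if and only if $\mu_{t^{(n)}}$ converges, and the limits agree.

A continuous injection of a compact space into a metric space is a homeomorphism onto a closed set. By Lemma 4, $\mu_{t^{(n)}}$ thus converges if and only if $t^{(n)}$ converges to some $t\in\mathcal T$, and its limit is then $\mu_t$.

The convergence $t^{(n)}\to t$ says exactly that the limits $a_j=t_j^{-1/2}\in(0,\infty]$ exist. Since $\sum_j t_j^2\le2$, we have $\kappa_1\in[0,1]$. By (4), the density of $W_t$ is (1). The density of $\mu_t$ is a constant multiple of $\Phi_t(\rho(t)x)$, which is entire with only pure imaginary zeros. ∎

## 3. Proposition 3 for $\beta<\beta_c$

For a finite set $R\subset\mathbb Z^d$ with free boundary conditions, let $G_R(x,y)=\langle\sigma_x\sigma_y\rangle_R$. Let $U_R(x_1,\dots,x_4)$ be the joint cumulant of $\sigma_{x_1},\dots,\sigma_{x_4}$, so that $u_4(Y_n)$ is the sum of $U_{\Lambda_n}$ over $\Lambda_n^4$. We omit $R$ for the translation-invariant infinite-volume limit, and put $\chi_r=\sum_{y\in\Lambda_r}G(0,y)$.

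Griffiths' inequalities give $0\le G_R\le G_{R'}\le G$ for $R\subset R'$. Lebowitz's inequality [L] and Aizenman's tree bound [A, Proposition 5.3] state that
$$0\le-U_R(x_1,\dots,x_4)\le2\sum_{y\in R}\prod_{i=1}^4G_R(y,x_i).$$
Summing over the four points gives
$$|u_4(Y_n)|\le2|\Lambda_n|\,\chi_{2n}^4.\tag{6}$$
For $\beta<\beta_c$ we have $\sup_r\chi_r<\infty$ by [ABF]. Since $\lambda_n\ge|\Lambda_n|$, (2) follows. ∎

## 4. Proposition 3 for $\beta=\beta_c$: passing to the free box

Let $d\ge4$ and $\beta=\beta_c$. Positive constants $c,C$ depend only on $d$ and may change from line to line. We use the following published results.

**(a) Duplicate variables** ([L]; [GJ, §4.3]). Let $\sigma,\sigma'$ be independent copies of the model on $R$, and put $p=\sigma+\sigma'$, $q=\sigma-\sigma'$. Then $\langle q_xq_yP\rangle\le\langle q_xq_y\rangle\langle P\rangle$ for every monomial $P$ in the variables $p_z$.

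**(b) Messager–Miracle-Solé inequality** ([MM]; [ADC, §5]). If $\|z\|_\infty\ge d\|x\|_\infty$, then $G(0,z)\le G(0,x)$. Averaging over $x\in\Lambda_{r/d}$ gives $G(0,z)\le Cr^{-d}\chi_r$ for $z\notin\Lambda_r$.

**(c) Sliding-scale infrared bound** ([ADC, Theorem 5.6]). For $1\le\ell\le L$, we have $\chi_L\le C(L/\ell)^2\chi_\ell$. In particular $\chi_L\le CL^2$.

**(d) Infinite-volume Gaussianity for $d=4$** ([ADC, Proposition 1.4]). Let $\varphi\ge0$ be continuous with compact support in $\mathbb R^4$. Put $\Sigma_n=\sum_{x,y\in\Lambda_n}G(x,y)$ and $T_n=\Sigma_n^{-1/2}\sum_x\varphi(x/n)\sigma_x$. In infinite volume, for real $z$,
$$\big|\big\langle e^{zT_n-z^2\langle T_n^2\rangle/2}\big\rangle-1\big|\le C_\varphi\, z^4(\log n)^{-c}.$$
Dividing by $z^4$ and letting $z\to0$ gives $|u_4(T_n)|\le24\,C_\varphi(\log n)^{-c}$.

We compare the free box with infinite volume, first for the variance and then for the fourth cumulant. The idea of bounding the boundary effect by correlations with reflected points comes from [CJN2], where the variance comparison is proved assuming $G(0,x)\asymp|x|^{2-d}$.

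**Lemma 6.** *For large $n$, $\lambda_n\ge c\,n^d\chi_{2n}$.*

*Proof.* Let $R\ni0$ be a rectangular box and $F$ one of its faces. Let $\theta$ be the reflection in the hyperplane at distance $\frac12$ outside $F$, and put $\sigma'_x=\sigma_{\theta x}$. The model on $R'=R\cup\theta R$ consists of two independent copies $\sigma,\sigma'$ of the model on $R$, reweighted by
$$\exp\Big(\beta\sum_{x\in F}\sigma_x\sigma'_x\Big)\propto\exp\Big(\frac\beta2\sum_{x\in F}p_x^2\Big).$$
Expanding the last exponential and applying (a), we see that reweighting does not increase the mean of $q_0q_y$. This mean is $2G_R(0,y)$ before reweighting and $2G_{R'}(0,y)-2G_{R'}(0,\theta y)$ after. Hence
$$G_{R'}(0,y)\le G_R(0,y)+G(0,\theta y)\qquad(y\in R).$$

Start from $\Lambda_r$ and double the box successively across the $2d$ hyperplanes $x_i=\pm(r+\frac12)$. The final box contains $\Lambda_{2r}$, and each of these reflections sends $\Lambda_r$ into its complement. By (b),
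$$G_{\Lambda_{2r}}(0,y)\le G_{\Lambda_r}(0,y)+Cr^{-d}\chi_r\qquad(y\in\Lambda_r).$$
Telescope over $r=m,2m,4m,\dots$. By (c), $\chi_{2^km}\le C4^k\chi_m$, so the errors are summable and
$$G(0,y)\le G_{\Lambda_m}(0,y)+Cm^{-d}\chi_m\qquad(y\in\Lambda_m).$$
Sum over $y\in\Lambda_\ell$, where $1\le\ell\le m$, and use (c) again:
$$\sum_{y\in\Lambda_m}G_{\Lambda_m}(0,y)\ge\chi_\ell-C(\ell/m)^d\chi_m\ge\big[c(\ell/m)^2-C(\ell/m)^d\big]\chi_m .$$
Choose $\ell=\lfloor\eta m\rfloor$ with a small fixed $\eta>0$. For large $m$ the right side is then at least a positive constant times $\chi_m$.

Finally take $m=\lfloor n/2\rfloor$. Since $x+\Lambda_m\subset\Lambda_n$ for every $x\in\Lambda_m$, Griffiths' inequality and (c) give $\lambda_n\ge c|\Lambda_m|\chi_m\ge cn^d\chi_{2n}$. ∎

The next lemma is needed only for $d=4$. It is the four-point case of the monotonicity theorem of [CJN3], and this case has a short direct proof.

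**Lemma 7.** *On $R^4$ we have $|U_R|\le|U|$.*

*Proof.* Both cumulants are nonpositive. It therefore suffices to show that, on a finite graph with couplings $J_e\ge0$, the cumulant is nonincreasing in each $J_{yz}$. Write $\sigma_i=\sigma_{x_i}$, and write $\langle\cdot\,;\cdot\rangle$ for covariance. After differentiating, the claim is
$$\langle\sigma_1\sigma_2\sigma_3\sigma_4\,;\sigma_y\sigma_z\rangle\le\sum_{i<j}\langle\sigma_i\sigma_j\rangle\langle\sigma_k\sigma_l\,;\sigma_y\sigma_z\rangle,\tag{7}$$
where $\{k,l\}=\{1,2,3,4\}\setminus\{i,j\}$.

We use random currents [A]. A current $\mathbf n$ assigns a nonnegative integer to each edge. Its weight is $w(\mathbf n)=\prod_eJ_e^{\mathbf n_e}/\mathbf n_e!$, and $\partial\mathbf n$ is its set of vertices of odd degree. With $Z=\sum_{\partial\mathbf n=\emptyset}w(\mathbf n)$ and $\sigma_A=\prod_{x\in A}\sigma_x$, one has $\langle\sigma_A\rangle=Z^{-1}\sum_{\partial\mathbf n=A}w(\mathbf n)$.

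Let $Q^{A,B}$ give mass $w(\mathbf n_1)w(\mathbf n_2)/Z^2$ to each pair with $\partial\mathbf n_1=A$ and $\partial\mathbf n_2=B$. Lists of vertices are read modulo 2, and connections refer to the support of $\mathbf n_1+\mathbf n_2$. The switching lemma [A] states that
$$Q^{Axx',\emptyset}[\mathcal E,\ x\leftrightarrow x']=Q^{A,xx'}[\mathcal E]$$
for every event $\mathcal E$ determined by $\mathbf n_1+\mathbf n_2$. In particular, $\langle\sigma_A;\sigma_y\sigma_z\rangle=Q^{Ayz,\emptyset}[y\nleftrightarrow z]$.

Let $Q=Q^{x_1x_2x_3x_4yz,\emptyset}$. Let $\mathcal E^y_{ij}$ be the event that $x_i\leftrightarrow x_j$ and the cluster of $y$ contains none of $z,x_i,x_j$. Then
$$Q[\mathcal E^y_{ij}]=Q^{x_kx_lyz,\,x_ix_j}[\mathcal E^y_{ij}]\le\langle\sigma_i\sigma_j\rangle\,Q^{x_kx_lyz,\,\emptyset}[y\nleftrightarrow z]=\langle\sigma_i\sigma_j\rangle\langle\sigma_k\sigma_l\,;\sigma_y\sigma_z\rangle .$$
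To see the inequality, fix the cluster $S$ of $y$. The sum over $\mathbf n_2$ outside $S$ equals $\langle\sigma_i\sigma_j\rangle_{S^c}$ times the corresponding sourceless sum, and $\langle\sigma_i\sigma_j\rangle_{S^c}\le\langle\sigma_i\sigma_j\rangle$. The same bound holds for $\mathcal E^z_{ij}$, defined by exchanging $y$ and $z$.

Under $Q$, if $y\nleftrightarrow z$, then the clusters of $y$ and $z$ each contain an odd number of $x_1,\dots,x_4$, counted with multiplicity. There are two cases.

- Each contains one. The other two points $x_i,x_j$ then lie in a common third cluster, so both $\mathcal E^y_{ij}$ and $\mathcal E^z_{ij}$ occur.
- One of them contains three. Then three of the twelve events occur.

So $2Q[y\nleftrightarrow z]\le\sum_{i<j}\big(Q[\mathcal E^y_{ij}]+Q[\mathcal E^z_{ij}]\big)$, which gives (7). ∎

*Proof of Proposition 3 at $\beta_c$.* If $d\ge5$, then (6), Lemma 6 and (c) give
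$$|u_4(Y_n)|/\lambda_n^2\le Cn^{-d}\chi_{2n}^2\le Cn^{4-d}\to0 .$$
If $d=4$, take $\varphi$ in (d) equal to $1$ on $[-1,1]^4$. Since $U\le0$ and $\varphi\ge0$, Lemma 7 gives
$$|u_4(Y_n)|\le\sum_{\Lambda_n^4}|U|\le\Sigma_n^2\,|u_4(T_n)| .$$
By Lemma 6, $\Sigma_n\le|\Lambda_n|\chi_{2n}\le C\lambda_n$. Hence $|u_4(Y_n)|/\lambda_n^2\le C(\log n)^{-c}\to0$. ∎

This completes the proof of Theorem 1.
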